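\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}

\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Space regularity of OU processes]{Space regularity of Ornstein--Uhlenbeck processes with subordinated noise: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brze\'zniak and Zabczyk on the space regularity of integrals with respect to a subordinated Wiener process. For a fixed path of the subordinator, the jumps of the noise are independent Gaussian vectors placed at known times, and the inequality defining type $p$ applies to them directly. The proof needs neither L\'evy measures on Banach spaces nor vector-valued Poisson integrals, and it treats all $p\in(0,2]$ together. The same conditioning gives the H\"older regularity of solutions to equations with fractional Laplacian.
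\end{abstract}

\maketitle

\section{Introduction}

The solution of a linear stochastic evolution equation often lives in a much smaller space than the noise. Brze\'zniak and Zabczyk \cite{BZ} established this for the Langevin equation
\begin{equation}\label{langevin}
dX(t)=AX(t)\,dt+dY(t),\qquad X(0)=0,
\end{equation}
with the L\'evy white noise
\begin{equation}\label{noise}
Y(t)=W(Z(t)),\qquad t\ge0.
\end{equation}
Here $W$ is a Wiener process in a Banach space $U$, cylindrical on a Hilbert space $H\subset U$, and $Z$ is an independent subordinator with intensity measure $\rho$. Their main result, \cite[Theorem 4.1]{BZ}, says that $\int_0^t\Psi(s)\,dY(s)$, $t\le T$, takes values in a Banach space $E$ whenever
\[
\int_0^T|\Psi(s)|_{L(U,E)}^p\,ds<\infty,\qquad \int_{(0,1]}\xi^{p/2}\rho(d\xi)<\infty,
\]
and either $p\in(0,1]$, or $p\in(1,2]$ and $E$ has type $p$. They prove it with moment inequalities for vector-valued Poisson integrals. Riedle \cite{R} later obtained a version for semigroups from a general theory of integration against cylindrical L\'evy processes.

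Our aim is to prove the theorem without either theory. Fix the path of $Z$. The jumps $\Delta Y(s)$ are then independent and symmetric, and $\Delta Y(s)$ is distributed as $\Delta Z(s)^{1/2}W(1)$. By the definition of type, the sum of the vectors $\Psi(s)\Delta Y(s)$ is controlled by the number
\[
\sum_{s\le T}|\Psi(s)|^p_{L(U,E)}\,\Delta Z(s)^{p/2}.
\]
This number is finite because, after finitely many terms are removed, its mean is the product of the two integrals above.

The best known case of \eqref{langevin} has $H=L^2(\cO)$, where $\cO\subset\mathbb{R}^d$ is a bounded smooth domain, and
\begin{equation}\label{frac}
dX(t)=-(-\Delta)^{\gamma/2}X(t)\,dt+dY(t),\qquad X(0)=0,
\end{equation}
with the Dirichlet Laplacian. Write $C_0^\delta(\cO)$ for the space of functions in $C^\delta(\overline{\cO})$ that vanish on the boundary. Fixing $Z$ also gives a direct proof of the following statement, which contains Theorem 1.1 and Corollaries 5.1 and 5.2 of \cite{BZ}.

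\begin{theorem}\label{thm-intro}
Let $\alpha\in(0,2]$ and let $Z$ be the $\frac\alpha2$-stable subordinator, with $Z(t)=t$ if $\alpha=2$. If $\gamma>0$ and $0\le\delta<\frac\gamma\alpha-\frac d2$, then for each $t\ge0$ the mild solution of \eqref{frac} satisfies $X(t)\in C_0^\delta(\cO)$ almost surely.
\end{theorem}

The ingredients are known. Conditioning on the subordinator is a standard device in Euclidean and Hilbert spaces; see Zhang \cite{Zh}, Dong, Xu and Zhang \cite{DXZ}, Deng, Schilling and Xu \cite{DSX}, and Bondi \cite{B}. Conditionally Gaussian series were used for stable processes by Marcus and Pisier \cite{MP}, and they underlie the laws of type $G$, see \cite{MR}. The relation between type and L\'evy measures was studied by Araujo and Gin\'e \cite{AG}. Our contribution is the short route to the theorem of \cite{BZ}.

Section 2 fixes the setting and proves a lemma on the jumps of $Z$. Section 3 records an inequality for sums of symmetric vectors. In Section 4 we prove the main theorem and compare the proof with the earlier ones. We also settle there the case of a subordinator with drift, which the proof in \cite{BZ} tacitly excludes: the theorem remains true for $p=2$ and is false for $p<2$. Section 5 proves Theorem \ref{thm-intro}.

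\section{Preliminaries}

Throughout, $U$ and $E$ are separable Banach spaces, $W$ is a $U$-valued Wiener process with continuous paths, $Z$ is a subordinator independent of $W$, and $Y$ is given by \eqref{noise}. No inclusion between $E$ and $U$ is needed. By Fernique's theorem, $|W(1)|_U$ has finite moments of all orders. We write $\EE_W$ for the expectation over $W$ with the path of $Z$ held fixed. By independence, this is the conditional expectation given $Z$.

\subsection{Subordination}
Let $b\ge0$ be the drift of $Z$ and $\rho$ its intensity measure, and put $\Delta Z(s)=Z(s)-Z(s-)$. Thus $Z(t)=bt+\sum_{s\le t}\Delta Z(s)$, and
\begin{equation}\label{mean}
\EE\sum_{s:\,\Delta Z(s)>0}g(s,\Delta Z(s))=\int_0^\infty\!\!\int_{(0,\infty)}g(s,\xi)\,\rho(d\xi)\,ds
\end{equation}
for every Borel function $g\ge0$; see \cite[Sections 19 and 21]{S}. As in \cite{BZ}, we write $Z\in\Sub(p)$ if $\int_{(0,1]}\xi^{p/2}\rho(d\xi)<\infty$.

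\begin{lemma}\label{lem-Z}
If $Z\in\Sub(p)$ and $f:[0,T]\to[0,\infty)$ is Borel and integrable, then
\[
\sum_{s\le T}f(s)\,\Delta Z(s)^{p/2}<\infty\quad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
Only finitely many jumps in $[0,T]$ exceed $1$. By \eqref{mean}, the sum over the others has mean $\int_0^Tf(s)\,ds\int_{(0,1]}\xi^{p/2}\rho(d\xi)<\infty$.
\end{proof}

\subsection{The stochastic integral}\label{sub-int}
Let $\Psi:[0,T]\to L(U,E)$ be strongly measurable, that is, let $\Psi(\cdot)u$ be measurable for every $u\in U$. As $U$ is separable, we may alter $\Psi$ on a Lebesgue null set so that $(s,u)\mapsto\Psi(s)u$ and $s\mapsto|\Psi(s)|_{L(U,E)}$ are Borel. By \eqref{mean}, almost surely no jump falls in that set.

The paths of $Y$ are \cadlag\ in $U$, so for $\eps>0$ the sum
\begin{equation}\label{Ieps}
I_\eps(t)=\sum_{s\le t}\Psi(s)\Delta Y(s)\,1_{\{|\Delta Y(s)|_U\ge\eps\}},\qquad t\in[0,T],
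\end{equation}
has finitely many nonzero terms. If $b=0$, the stochastic integral is the limit in probability
\begin{equation}\label{def}
\int_0^t\Psi(s)\,dY(s)=\lim_{\eps\searrow0}I_\eps(t).
\end{equation}
What has to be proved is that this limit exists in $E$.

\begin{remark}
This is the integral of \cite{BZ}. There the jumps of norm at least $1$ are summed, and $\Psi(s)u$ is integrated over $\{|u|_U<1\}$ against the jump measure of $Y$, compensated if $p>1$. Such an integral is the limit in probability of the integrals over $\{\eps\le|u|_U<1\}$. On these sets the compensator contributes nothing, because $Y$ and $-Y$ have the same law. This leaves \eqref{def}.
\end{remark}

\section{Sums of independent symmetric vectors}

Let $r_1,r_2,\dots$ be independent symmetric signs. For $p\in(1,2]$, the space $E$ has type $p$ if there is a constant $K$ such that
\begin{equation}\label{type}
\EE\Big|\sum_{n=1}^Nr_nx_n\Big|_E^p\le K\sum_{n=1}^N|x_n|_E^p,\qquad N\ge1,\quad x_1,\dots,x_N\in E.
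\end{equation}
For $p\in(0,1]$, inequality \eqref{type} holds in every Banach space with $K=1$, since $|\cdot|_E^p$ is subadditive.

We also use L\'evy's inequality \cite[Proposition 2.3]{LT}: the partial sums $S_k$ of independent symmetric $E$-valued random vectors satisfy
\[
\PP\big(\max_{k\le N}|S_k|_E>x\big)\le2\,\PP\big(|S_N|_E>x\big),\qquad x>0.
\]

\begin{lemma}\label{lem-sum}
Assume \eqref{type}. Let $s_n$ be distinct points of $[0,T]$, and let $\eta_n$ be independent symmetric $E$-valued random vectors, of which almost surely only finitely many are nonzero. Then
\[
\EE\sup_{t\le T}\Big|\sum_{n:\,s_n\le t}\eta_n\Big|_E^p\le2K\sum_n\EE|\eta_n|_E^p .
\]
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to treat a finite family, which we label so that $s_1<\dots<s_N$. By L\'evy's inequality the left side is at most $2\,\EE|\sum_n\eta_n|_E^p$. By symmetry this equals $2\,\EE|\sum_nr_n\eta_n|_E^p$, with signs independent of $(\eta_n)$. Now apply \eqref{type} with the $\eta_n$ fixed.
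\end{proof}

\section{Space regularity of the stochastic integral}

\subsection{The main theorem}
The following is \cite[Theorem 4.1]{BZ}, with the addition of uniform convergence and \cadlag\ paths.

\begin{theorem}\label{thm-main}
Let $T>0$ and $p\in(0,2]$. Let $Z\in\Sub(p)$ have no drift, and let $\Psi:[0,T]\to L(U,E)$ be strongly measurable with
\begin{equation}\label{cond}
\int_0^T|\Psi(s)|_{L(U,E)}^p\,ds<\infty .
\end{equation}
Suppose that either
\begin{itemize}
\item[(i)] $p\in(0,1]$, or
\item[(ii)] $p\in(1,2]$ and $E$ has type $p$.
\end{itemize}
Then the limit \eqref{def} exists in $E$, uniformly on $[0,T]$ in probability. With probability one, $\int_0^t\Psi(s)\,dY(s)$ belongs to $E$ for all $t\in[0,T]$ and is a \cadlag\ function of $t$.
\end{theorem}

\begin{proof}
In both cases \eqref{type} holds. The function
\[
f(s)=\EE|\Psi(s)W(1)|_E^p\le|\Psi(s)|_{L(U,E)}^p\,\EE|W(1)|_U^p
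\]
is integrable by \eqref{cond}. Fix a path of $Z$ for which the sum in Lemma \ref{lem-Z} is finite, and list its jump times in $[0,T]$ as $s_1,s_2,\dots$, in any order. Since $W$ is continuous, $Y$ can jump only at these times, and its jumps are
\[
G_n=W(Z(s_n))-W(Z(s_n-)).
\]
These are increments of $W$ over disjoint intervals. Hence they are independent and symmetric, and $G_n$ is distributed as $\Delta Z(s_n)^{1/2}W(1)$. Therefore
\begin{equation}\label{key}
\EE_W\sum_n|\Psi(s_n)G_n|_E^p=\sum_nf(s_n)\,\Delta Z(s_n)^{p/2}<\infty .
\end{equation}

For $0<\eps'<\eps$, the vectors $\eta_n=\Psi(s_n)G_n1_{\{\eps'\le|G_n|_U<\eps\}}$ are again independent and symmetric, and only finitely many are nonzero. Lemma \ref{lem-sum} gives
\begin{equation}\label{cauchy}
\EE_W\sup_{t\le T}|I_{\eps'}(t)-I_\eps(t)|_E^p\le2K\,\EE_W\sum_n|\Psi(s_n)G_n|_E^p\,1_{\{|G_n|_U<\eps\}}=:D_\eps .
\end{equation}
By \eqref{key} and dominated convergence, $D_\eps\to0$ as $\eps\searrow0$. This holds for almost every path of $Z$, so
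\[
\sup_{\eps'<\eps}\EE\Big(1\wedge\sup_{t\le T}|I_{\eps'}(t)-I_\eps(t)|_E^p\Big)\le\EE(1\wedge D_\eps)\longrightarrow0 .
\]
Thus $(I_\eps)$ is Cauchy in probability for the uniform norm. It therefore converges in that sense, and almost surely along a sequence $\eps_k\searrow0$. A uniform limit of $E$-valued \cadlag\ functions is $E$-valued and \cadlag.
\end{proof}

The application to \eqref{langevin}, which is \cite[Theorem 4.4]{BZ}, follows at once.

\begin{corollary}
Let $p$, $E$ and $Z$ be as in Theorem \ref{thm-main}. Let $A$ generate a $C_0$-semigroup $S$ on $E$ whose operators $S(r)$, $r>0$, extend to elements of $L(U,E)$ obeying the semigroup law. If $|S(r)|_{L(U,E)}\le Cr^{-\theta}$ on $(0,T]$ and $\theta p<1$, then for each $t\le T$ the mild solution $X(t)=\int_0^tS(t-s)\,dY(s)$ belongs to $E$ almost surely.
\end{corollary}

\begin{proof}
By the semigroup law, $r\mapsto S(r)u$ is continuous from $(0,\infty)$ to $E$ for every $u\in U$. Apply Theorem \ref{thm-main} with $\Psi(s)=S(t-s)$ for $s<t$ and $\Psi(s)=0$ for $s\ge t$.
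\end{proof}

\begin{remark}
One can check without the L\'evy--It\^o decomposition of $Y$ that \eqref{def} takes the expected values on step functions. It suffices to consider $\Psi\equiv B$. Fix $Z$ and $\phi\in E^*$. Since $b=0$, the intervals $(Z(s_n-),Z(s_n)]$ with $s_n\le t$ fill $(0,Z(t)]$ up to a null set. Hence $\langle BY(t),\phi\rangle=\sum_{s_n\le t}\langle BG_n,\phi\rangle$ in mean square, and
\[
\EE_W\langle BY(t)-I_\eps(t),\phi\rangle^2=\sum_{s_n\le t}\EE_W\big[\langle BG_n,\phi\rangle^21_{\{|G_n|_U<\eps\}}\big]\longrightarrow0 .
\]
So $\int_0^tB\,dY(s)=BY(t)$.
\end{remark}

\subsection{Subordinators with drift}
The definition of $\Sub(p)$ in \cite{BZ} does not mention $b$, but the proof there represents $Y$ by its jumps, which amounts to $b=0$. We now treat $b>0$.

Put $Z_0(t)=Z(t)-bt$, and let $W'$ be a copy of $W$ independent of $(W,Z)$. Given $Z$, the processes $Y$ and $\sqrt b\,W'+W\circ Z_0$ are centred Gaussian with the same covariance. We may therefore take $Y$ in the second form. Its integral is the sum of the integral against $W\circ Z_0$, which Theorem \ref{thm-main} provides, and the Wiener integral $\sqrt b\int_0^t\Psi\,dW'$.

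\emph{For $p<2$ the hypothesis $b=0$ cannot be dropped.} Take $E=H=U=\mathbb{R}$ and $\Psi(s)=s^{-1/2}$ for $s>0$. Then \eqref{cond} holds. But $\int_a^T\Psi\,dY$ has an independent Gaussian summand of variance $b\log(T/a)$, so it does not converge, even in law, as $a\searrow0$.

\emph{For $p=2$ the integral is $E$-valued and \cadlag\ for every $b\ge0$.} Indeed, the Wiener integral exists in spaces of type $2$ by the following classical argument, cf.\ \cite[Section 4]{NVW}. Let $\Phi$ be an $L(U,E)$-valued step function. Lemma \ref{lem-sum}, applied to the increments over finer and finer partitions, gives
\begin{equation}\label{wiener}
\EE\sup_{t\le T}\Big|\int_0^t\Phi\,dW'\Big|_E^2\le2K\int_0^T\EE|\Phi(s)W(1)|_E^2\,ds .
\end{equation}
Let $V$ be the closure of $\{BW(1):B\in L(U,E)\}$ in $L^2(\Omega;E)$. By \eqref{cond} and Fubini's theorem, $\Psi(\cdot)W(1)\in L^2(0,T;V)$. It is therefore the limit in that space of functions $\Phi_k(\cdot)W(1)$, where the $\Phi_k$ are step functions. By \eqref{wiener}, the integrals of the $\Phi_k$ converge uniformly in mean square. Their limit $\int_0^t\Psi\,dW'$ has continuous paths in $E$.

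\subsection{Comparison with earlier proofs}
The proof in \cite{BZ} has four stages. It computes the L\'evy measure of $Y$ on $U$ (Theorem 2.3 there) and estimates its $p$-th moment near the origin (Lemma 4.3). It represents the $U$-valued process $Y$ through its Poisson measure. Finally it applies two moment inequalities for vector-valued Poisson integrals, one for $p\le1$ and one for $p>1$ (Theorems 3.1 and 3.3). Both inequalities are proved by approximation with simple functions. The second also uses the type inequality for centred summands and a bound on the central moments of Poisson variables.

The proof of Theorem \ref{thm-main} uses none of these results. It shares with \cite{BZ} the scaling of $W$ and the use of type, but applies them to actual increments of $W$. The only fact it takes from the theory of L\'evy processes is the scalar formula \eqref{mean}. L\'evy's inequality serves only to make the result uniform in time; the estimates in \cite{BZ} are for fixed $t$.

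Riedle \cite[Section 6]{R} treats semigroups, subordinators without drift, and spaces of type $p\in[1,2]$. His conditions are expressed through $\gamma$-radonifying norms and have the advantage of not involving $U$. His method first builds a cylindrical integral. It then shows that this integral is induced by a random vector, using existence criteria for infinitely divisible measures with given characteristics. Here the integral is a limit of finite sums in $E$ from the start.

In Hilbert spaces, conditioning on $Z$ is usually followed by It\^o's isometry or Burkholder's inequality, as in \cite{DXZ}. This gives a bound in terms of $\int|\Psi|^2\,dZ$, and such a quadratic bound requires type $2$. Summing over the individual jumps, as in \eqref{key}, allows any type $p$, and arbitrary Banach spaces when $p\le1$.

\section{OU processes with fractional Laplacian}

\subsection{Analytic preliminaries}
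Let $(e_j)$ be an orthonormal basis of $L^2(\cO)$ consisting of Dirichlet eigenfunctions, $-\Delta e_j=\lambda_je_j$. We need one standard estimate. If $q\in[2,\infty)$, $\delta\ge0$ and $r>\delta+\frac dq$, then
\begin{equation}\label{sob}
|(-\Delta)^{-r/2}g|_{C^\delta(\overline{\cO})}\le C|g|_{L^q(\cO)} .
\end{equation}
It holds because the domain of $(-\Delta)^{r/2}$ in $L^q(\cO)$ embeds in $H^{r,q}(\cO)$, which embeds in $C^\delta(\overline{\cO})$; see \cite[Sections 1.15.3, 4.3.3 and 4.6.1]{T}.

Take $q=2$, $\delta=0$ and $r=a>\frac d2$ in \eqref{sob}. Then the functionals $g\mapsto((-\Delta)^{-a/2}g)(x)$ are bounded on $L^2(\cO)$ uniformly in $x$. By Parseval's identity,
\begin{equation}\label{kernel}
\sup_{x\in\cO}\sum_j\lambda_j^{-a}e_j(x)^2<\infty,\qquad a>\tfrac d2 .
\end{equation}

\subsection{H\"older regularity}
Write $W=\sum_j\beta_je_j$ with independent standard Brownian motions $\beta_j$. The mild solution $X(t)$ of \eqref{frac} is determined by its Fourier coefficients
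\[
X_j(t)=\int_0^te^{-(t-s)\lambda_j^{\gamma/2}}\,d\beta_j(Z(s)).
\]
The integrands are smooth, so these integrals are pathwise limits of Riemann sums.

\begin{theorem}\label{thm-holder}
Let $p\in(0,2]$ and $Z\in\Sub(p)$, with $b=0$ if $p<2$. If $0\le\delta<\frac\gamma p-\frac d2$, then for each $t>0$ we have $X(t)\in C_0^\delta(\cO)$ almost surely.
\end{theorem}

\begin{proof}
Choose $\theta\in(0,\frac1p)$ and $r>\delta$ such that $a:=\gamma\theta-r>\frac d2$. Then choose $q\ge2$ with $r>\delta+\frac dq$. The random variable
\[
R=\int_{(0,t)}(t-s)^{-2\theta}\,dZ(s)
\]
is almost surely finite. Indeed, its drift part vanishes if $p<2$ and is finite if $p=2$, since then $2\theta<1$. The terms of its jump part have summable $\frac p2$-th powers, by Lemma \ref{lem-Z} with $f(s)=(t-s)^{-\theta p}$ for $s<t$ and $f(t)=0$. As $\frac p2\le1$, they are summable.

Fix a path of $Z$ with $R<\infty$ and $\Delta Z(t)=0$. Passing to the limit in the Riemann sums, we see that the $X_j(t)$ are independent centred Gaussian variables with variances
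\[
\sigma_j^2=\int_{(0,t)}e^{-2(t-s)\lambda_j^{\gamma/2}}\,dZ(s)\le C_\theta R\,\lambda_j^{-\gamma\theta}.
\]
Here we used $e^{-2y}\le C_\theta y^{-2\theta}$ for $y>0$. By \eqref{sob} and the formula for the $q$-th moment of a real Gaussian variable,
\begin{align*}
\EE_W\Big|\sum_{j=m}^nX_j(t)e_j\Big|_{C^\delta(\overline{\cO})}^q
&\le C\int_\cO\EE_W\Big|\sum_{j=m}^n\lambda_j^{r/2}X_j(t)e_j(x)\Big|^q\,dx\\
&\le C'R^{q/2}\int_\cO\Big(\sum_{j\ge m}\lambda_j^{-a}e_j(x)^2\Big)^{q/2}dx .
\end{align*}
By \eqref{kernel} and dominated convergence, the last integral tends to $0$ as $m\to\infty$. Averaging over $Z$ as after \eqref{cauchy}, we find that $\sum_jX_j(t)e_j$ converges in probability in $C^\delta(\overline{\cO})$. Its sum has the Fourier coefficients of $X(t)$, and it vanishes on the boundary because every $e_j$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro}]
If $\alpha=2$, apply Theorem \ref{thm-holder} with $p=2$. If $\alpha<2$, then $b=0$ and $\rho(d\xi)=c\,\xi^{-1-\alpha/2}d\xi$, so $Z\in\Sub(p)$ for every $p>\alpha$. Choose $p\in(\alpha,2)$ with $\delta<\frac\gamma p-\frac d2$ and apply Theorem \ref{thm-holder}.
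\end{proof}

\begin{remark}
The operator is written as $(-\Delta)^\gamma$ in the introduction of \cite{BZ} and as $(-\Delta)^{\gamma/2}$ in Corollaries 5.1 and 5.2 there. Theorem \ref{thm-intro} allows every $\gamma>0$, so it covers both readings.
\end{remark}

\end{document}
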